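\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
{\nolinebreak $\Box$ \end{trivlist}}
\newcommand{\qed}{{\nolinebreak $\,\,\Box$}}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\BB}{{\mathfrak B}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\eu}{{\rm eu}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\Hom}{Hom}
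\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title{On the endomorphisms of elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

In \cite{Dix}, Dixmier asked whether every endomorphism of the Weyl
algebra is an automorphism. For the higher Weyl algebras, his question
is stably equivalent to the Jacobian problem \cite{Tsu}, \cite{BK}. It
makes sense for any quantization of an affine symplectic variety, and
it has a positive answer for simple quantum tori \cite{Ric}, and for
certain quantum generalized Weyl algebras \cite{KL}. Our subject is
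the elliptic case.

The elliptic algebras $A=Q_{n,k}(E,\tau)$ of Odesskii and Feigin
\cite{OF} are graded deformations of the polynomial ring in $n$
variables. For $k=1$, they are the Sklyanin algebras. Suppose that
$k+1$ is prime to $n$. This is exactly the case in which the
semi-classical limit of $A$ has an open symplectic leaf in
$\pp^{n-1}$. For general $\tau$, there is then a central element $g$ of
degree $n$, and the elliptic counterparts of the Weyl algebra are
$A/(g-1)$ and $A[g^{-1}]_0$. Both have Gelfand--Kirillov dimension
$n-1$, which can be any positive even number.

We prove that, for all $\tau$ outside a countable set, {\em every
endomorphism of either of these algebras is an automorphism}, and that
there are only finitely many. We also solve the automorphism problem
and the Zariski cancellation problem for $A$: all its automorphisms
are graded, and it is cancellative. The statements about endomorphisms
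and automorphisms hold for the Poisson limits too. In particular,
every morphism from the open leaf to itself which preserves the
symplectic form is an isomorphism. See Theorem~\ref{main} and
Corollary~\ref{cancel}.

The main point is a bound for the degree of an endomorphism which
depends only on $n$. The complement of the open leaf parametrizes
unstable vector bundles on $E$, and we bound the degree by the
Hilbert--Mumford weight of a destabilizing subbundle. An outline is
given in Section~\ref{mainsec}.

The closest earlier results concern $n=3$. Artin studied the
function fields of three-dimensional Sklyanin algebras by means of
valuations \cite{Art}. Makar-Limanov, Turusbekova and Umirbaev
determined the automorphisms of elliptic Poisson algebras in three
variables \cite{MTU}. Huang, Tang, Wang and Zhang use valuations to
study automorphisms and the Dixmier property for Poisson algebras and
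fields defined by potentials in three variables \cite{HTWZ}. For
arbitrary $n$, Hua and Polishchuk showed that the Poisson structure on
$\pp^{n-1}$ has no infinitesimal symmetries \cite{HP3}, which is a
statement about linear maps. We know of no earlier answer to Dixmier's
question for these algebras when $n>3$.

We make no claim for the countably many excluded values of $\tau$, or
for the case $\gcd(n,k+1)>1$, which includes the Sklyanin algebras of
even dimension. We do not determine the finite groups which occur.

Throughout, $E$ is a complex elliptic curve, and $n>k\geq1$ are
integers with
$$\gcd(n,k)=\gcd(n,k+1)=1\,.$$
Thus $n=2\ell+1$ is odd. We write $r=k+1$. Homomorphisms of algebras
are unital and linear over the ground field. For a graded algebra $B$,
we write $B^{(d)}=\bigoplus_jB_{jd}$, and keep the degrees inherited
from $B$.

\section{Endomorphisms of elliptic algebras}

We first collect the known facts about elliptic algebras and their
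limits on which we rely. Then we state the main theorem, and the three
propositions from which it will follow.

\subsection{Elliptic algebras}\label{algsec}

Write $E=\cc/\Gamma$, and let $\theta_i$, for $i\in\zz/n$, be the
standard basis of theta functions of order $n$, as in \cite{CKS1}. For
$\tau\in\cc\setminus\frac1n\Gamma$, the algebra $Q_{n,k}(E,\tau)$ has
generators $x_i$, $i\in\zz/n$, of degree~1, and relations
\begin{equation}\label{rel}
\sum_{h\in\zz/n}
\frac{\theta_{j-i+h(k-1)}(0)}{\theta_{j-i-h}(-\tau)\,\theta_{kh}(\tau)}
\,x_{j-h}\,x_{i+h}=0\,,\qquad i,j\in\zz/n\,.
\end{equation}
We use the following facts, see \cite{CKS1} for the first two, and
\cite{CKS2} for the third.
\begin{items}
\item The substitutions $x_i\mapsto x_{i+1}$ and
$x_i\mapsto\epsilon^ix_i$, where $\epsilon$ is a primitive $n$-th root
of unity, are automorphisms. They generate a finite Heisenberg group
$G$, which acts irreducibly in degree~1.
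\item For $i\neq j$, the left hand side of (\ref{rel}), multiplied by
$\tau$, tends to a non-zero multiple of $x_ix_j-x_jx_i$, as
$\tau\to0$.
\item If $\tau$ has infinite order in $E$, the Hilbert series of
$Q_{n,k}(E,\tau)$ is that of $S=\cc[x_0,\ldots,x_{n-1}]$.
\end{items}

Let $K$ be the field of meromorphic functions of $\tau$ generated over
$\mathbb Q$ by the coefficients of (\ref{rel}). It is countable. Let
$\Sigma\subset\cc$ be the countable set consisting of the points of
finite order modulo $\Gamma$, and the zeros and poles of the non-zero
elements of $K$. For $\tau\notin\Sigma$, evaluation at $\tau$ embeds
$K$ into $\cc$, and
$$Q_{n,k}(E,\tau)=A_K\otimes_K\cc\,,$$
where $A_K$ is the $K$-algebra defined by (\ref{rel}).

Laurent expansion at the origin embeds $K$ into $\cc((\hbar))$. Let
$\A$ be the $\cc[[\hbar]]$-subalgebra of $A_K\otimes_K\cc((\hbar))$
generated by the $x_i$. By (iii), each $\A_j$ is free of rank $\dim
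S_j$. By (ii), the algebra $\A/\hbar\A$ is a quotient of $S$. Hence
$\A/\hbar\A=S$. The operation $\hbar^{-1}[\,\cdot\,,\cdot\,]$ induces a
$G$-invariant quadratic Poisson bracket on $S$, whose bivector we
call $\pi$.

\subsection{The semi-classical limit}

The bivector $\pi$ induces a Poisson structure $\Pi$ on $P=\Proj S$,
which can be described in terms of vector bundles.

Fix a stable bundle $F$ on $E$ of rank $k$ and degree $n$, and an
isomorphism $H^1(E,\O)\cong\cc$. By Serre duality, $H^0(F)$ is dual to
$\Ext^1(F,\O)$. A non-zero class $\xi\in\Ext^1(F,\O)$ defines an
extension
\begin{equation}\label{ext}
0\longrightarrow\O\stackrel{s}{\longrightarrow}V_\xi
\stackrel{q}{\longrightarrow}F\longrightarrow0\,.
\end{equation}
The bundle $V=V_\xi$ has rank $r$ and degree $n$. Because (\ref{ext})
does not split, $F$ is simple, and $\Hom(F,\O)=0$, we have
$$\Hom(V,\O)=0\,,\qquad\Hom(F,V)=0\,.$$
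So $H^1(V)=0$ and $\dim H^0(V)=n$. The map $q$ identifies $H^0(V)/\cc
s$ with the annihilator of $\xi$ in $H^0(F)$, that is, with the
cotangent space at $[\xi]$ of the space of lines in $\Ext^1(F,\O)$.

A stable bundle on $E$ is determined by its rank and determinant
\cite{Ati}. So moving $s$ slightly inside $H^0(V)$ does not change the
isomorphism class of its cokernel. It does change the point $[\xi]$,
and differentiating gives a map $\rho$ from the cotangent space
$H^0(V)/\cc s$ to the tangent space. The following is due to Feigin
and Odesskii \cite{FO}; see also \cite{Pol2}, \cite{HP1}, \cite{HP2}.

\begin{thm}\label{fo}
There is an isomorphism $S_1\cong H^0(F)$, under which
$\Pi:T^\ast_P\to T_P$ is a non-zero constant multiple of $\rho$.
\end{thm}

Let $\vol=dx_0\wedge\ldots\wedge dx_{n-1}$. We denote the Euler
derivation of any graded algebra by $\eu$.

\begin{lem}\label{casimir}
Let $\pi'$ be a $G$-invariant quadratic Poisson bivector in
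$x_0,\ldots,x_{n-1}$, with coefficients in $\cc$ or in
$\cc[[\hbar]]$. Its Hamiltonian vector fields preserve $\vol$. The
contraction of $(\pi')^\ell$ with $\vol$ is equal to $dg'$, for a
Casimir $g'$ which is homogeneous of degree $n$.
\end{lem}
\begin{pf}
Let $\Delta$ be the operator on polyvector fields which corresponds to
the exterior derivative under contraction with $\vol$. The linear
vector field $\Delta\pi'$ is $G$-invariant, so it is a multiple of
$\eu$. It has divergence zero, because $\Delta^2=0$. Hence
$\Delta\pi'=0$, which is the first claim.

As $\Delta$ generates the Schouten bracket, and $[\pi',\pi']=0$, it
follows that $\Delta\big((\pi')^\ell\big)=0$. So the contraction is a
closed 1-form with coefficients of degree $n-1$, and is of the form
$dg'$. For any function $f$, contracting the equation
$(\pi')^{\ell+1}=0$ with $df$ gives $\{f,g'\}=0$.
\end{pf}

Let $g\in S_n$ be the Casimir obtained in this way from $\pi$. By
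Euler's formula, $g$ is a non-zero constant multiple of
$\vol(\pi^\ell\wedge\eu)$. Its zero locus
$$D=Z(g)\subset P$$
is therefore the set of points where $\Pi$ is degenerate.

\subsection{The main theorem}\label{mainsec}

\begin{thm}[Endomorphisms of elliptic algebras]\label{main}
Let $\tau\notin\Sigma$ and $A=Q_{n,k}(E,\tau)$. The central elements
of degree $n$ in $A$ form a one-dimensional space. Let $g$ be a
generator, and let $\Lambda=A/(g-1)$. For a divisor $d$ of $n$, let
$\Lambda^{(d)}$ be the image of $A^{(d)}$ in $\Lambda$. Then
\begin{items}
\item every endomorphism of $\Lambda^{(d)}$ is an automorphism,
\item the group $\Aut\Lambda^{(d)}$ is finite,
\item every endomorphism of $A$, other than the augmentation
$x_i\mapsto0$, is injective, and every automorphism of $A$ is graded.
\end{items}
The same holds for the Poisson algebra $S$, its Casimir $g$, and
Poisson endomorphisms.
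\end{thm}

The two algebras mentioned in the introduction are
$\Lambda^{(1)}=\Lambda$ and $\Lambda^{(n)}\cong A[g^{-1}]_0$. In the
Poisson case, they are the coordinate rings of the affine hypersurface
$g=1$, and of $P\setminus D$.

\subsubsection{Method of proof}

From now on, $d$ is a divisor of $n$.

\begin{defn}
Let $B$ and $T$ be graded algebras, and $e$ a rational number such
that $de$ is a positive integer. A homomorphism $\psi:B^{(d)}\to T$
has {\bf slope} $e$, if $\psi(B_{jd})\subset T_{jde}$ for all $j$, and
$\psi(B_d)\neq0$.
\end{defn}

Let $R=S[t]/(t^n-g)$, where $t$ is a Casimir of degree~1. Homogenizing
an endomorphism of $S/(g-1)$ gives a homomorphism to $R$, and taking
leading terms gives one to $R/(t)=S/(g)$. We will prove the following.

\begin{prop}\label{irred}
The polynomial $g$ is irreducible, and it spans the Casimirs of degree
$n$ in $S$.
\end{prop}

\begin{prop}[Slope estimate]\label{slope}
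If $\psi:S^{(d)}\to S/(g)$ is a Poisson homomorphism of slope $e$ such
that $\psi(g)=0$, then $e<n$.
\end{prop}

\begin{prop}\label{inj}
Every Poisson homomorphism $\psi:S^{(d)}\to R$ of some slope $e$ is
injective.
\end{prop}

The proofs occupy Section~\ref{estsec}. All three rest on one formula,
Proposition~\ref{weight}: on every Poisson subcone of $g=0$, the Euler
field is the Hamiltonian vector field of a 1-form pulled back from
$E$, and the factor of proportionality is controlled by an integer
smaller than~$n$.

The last two propositions concern homogeneous maps, which can be
rescaled so as to have a non-zero limit at $\hbar=0$. They therefore
pass from $S$ to $A$. By Proposition~\ref{inj}, an endomorphism of
$\Lambda^{(d)}$ is injective. By Proposition~\ref{slope}, its iterates
have bounded degree, and this forces it to be surjective. The details
are in Section~\ref{quantsec}.

\section{Estimates}\label{estsec}

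For a rational 1-form $\eta=\sum a_i\,db_i$ on a Poisson variety, we
write $H_\eta=\sum a_i\{b_i,\,\cdot\,\}$ for its Hamiltonian vector
field. Forms on a projective variety are also regarded as forms on its
affine cone. We identify every $\Pic^j(E)$ with $E=\Pic^0(E)$ by a
translation. Let $\omega$ be the invariant 1-form on $E$ given by our
isomorphism $H^1(\O)\cong\cc$.

\subsection{The isotropy Lie algebra}

Take the stack of bundles on $E$ of rank $r$ and degree $n$ with
vanishing $H^1$, divide the automorphism groups by the scalars, and let
$\BB$ be the fibre of the determinant map over $\det F\in\Pic^n(E)$.
The space of pairs consisting of a bundle $V\in\BB$ and a line in
$H^0(V)$ is a $\pp^{n-1}$-bundle over $\BB$. By the above, $P$ is the
open subset where the line defines a subbundle with stable quotient.
Hence the classifying morphism
$$P\longrightarrow\BB$$
is smooth. Its relative tangent bundle has fibres $H^0(V)/\cc s$, so it
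is identified with $T_P^\ast$, and its natural map to $T_P$ is $\rho$.

The kernel of $\Pi$ at a point is a Lie algebra, with
$[df,dh]=d\{f,h\}$. It was determined by Gorodetsky and Markarian
\cite{GM}. We need to know that the constant in their description does
not depend on the point, so we include a proof.

\begin{lem}\label{isotropy}
For $a\in\End V_\xi$, let $\alpha_a=qas\in T^\ast_{[\xi]}P$. The map
$a\mapsto\alpha_a$ identifies $(\End V_\xi)/\cc$ with
$\ker\Pi_{[\xi]}$. There is a constant $c\neq0$, independent of $\xi$,
such that $[\alpha_a,\alpha_b]=c\,\alpha_{[a,b]}$. Moreover, $g\neq0$,
and $D$ is the set of $[\xi]$ such that $V_\xi$ is not semi-stable.
\end{lem}
\begin{pf}
The relative tangent bundle of $P\to\BB$ is the Lie algebroid of the
smooth groupoid $P\times_\BB P\rightrightarrows P$, with anchor $\rho$.
The source fibre of this groupoid at $[\xi]$ is an open subset of the
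space of lines in $H^0(V_\xi)$. The isotropy group
$(\Aut V_\xi)/\cc^\ast$ is embedded into it as the orbit of $\cc s$.
This proves the first claim, and shows that the bracket of the
algebroid restricts on $\ker\rho$ to the commutator, up to a sign
fixed by convention.

In genus one, the bundles whose Harder--Narasimhan factors have ranks
and degrees $(r_i,n_i)$, listed by decreasing slope, form a locally
closed substack of codimension
\begin{equation}\label{codim}
\sum_{i<j}(r_jn_i-r_in_j)\,,
\end{equation}
see \cite{AB}. This remains true for fixed determinant, because
tensoring with $\Pic^0(E)$ preserves the strata and is transitive on
determinants. By smoothness, the non-empty strata in $P$, which are
finite in number, have the same codimensions. So the general $V_\xi$
is semi-stable. A semi-stable $V_\xi$ is stable, as $\gcd(r,n)=1$, and
therefore simple. So $\Pi$ is non-degenerate at such a point, and
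$g\neq0$.

If $V=V_\xi$ is not semi-stable, let $V_1$ be the first step of its
Harder--Narasimhan filtration, and $V'=V/V_1$. Then $\Hom(V_1,V')=0$,
so $\Ext^1(V',V_1)=0$ by Serre duality, and
\begin{equation}\label{split}
V\cong V_1\oplus V'\,.
\end{equation}
So $V$ is not simple, and $[\xi]\in D$.

Finally, $T^\ast_P$ has a second Lie algebroid structure, defined by
$\Pi$. By Theorem~\ref{fo}, the two anchors agree after one of the
structures is multiplied by a non-zero constant. They are generically
injective, and preserve brackets. Hence the two brackets then agree as
well.
\end{pf}

The next lemma is the usual relation between the modular vector field
and the isotropy Lie algebras of a Poisson manifold; compare
\cite{Wei}, \cite{Pol1}.

\begin{lem}\label{modular}
Let $\kappa=-c/n$. For $a\in\End V_\xi$, the bivector $\pi$ sends the
covector $\alpha_a$, pulled back to the point $\xi\in\Spec S$, to the
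vector $\kappa\,\tr(\ad a)\,\eu$.
\end{lem}
\begin{pf}
Choose a rational function $f$ on $P$, regular at $[\xi]$, whose
differential there is $\alpha_a$. Choose $x\in S_1$ with
$x(\xi)\neq0$, and affine coordinates $y=(y_1,\ldots,y_{n-1})$ on the
chart $x\neq0$ of $P$. Up to a constant, $\vol=x^{n-1}dx\wedge
dy_1\wedge\ldots\wedge dy_{n-1}$. The Hamiltonian vector field of $f$
on $\Spec S$ has degree zero, so it is of the form
$$h(y)\,x\,\partial_x+X\,,$$
where $X$ is the Hamiltonian vector field of $f$ on $P$. By
Lemma~\ref{casimir}, we have $nh+\dv X=0$.

The field $X$ vanishes at $[\xi]$. Its divergence at this point is the
trace of the endomorphism $df'\mapsto d\{f,f'\}$ of the cotangent
space. This endomorphism preserves $\Pi_{[\xi]}$ infinitesimally. So it
preserves $\ker\Pi_{[\xi]}$, and acts on the quotient by an element of
the symplectic Lie algebra, which has trace zero. On the kernel it is
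$c\ad a$, by Lemma~\ref{isotropy}. Thus $h=\kappa\tr(\ad a)$ at
$[\xi]$.
\end{pf}

\subsection{The weight formula}

Let $Y\subset D$ be an irreducible closed subvariety. Over a smooth
dense open subset of $Y$, the first steps $V_1\subset V_\xi$ of the
Harder--Narasimhan filtrations form a family of subbundles, of rank
$r_1$ and degree $n_1$, say. Their determinants define a rational map
$$z_Y:Y\dashrightarrow\Pic^{n_1}(E)=E\,.$$

\begin{defn}
The {\bf weight} of $Y$ is the integer $m_Y=r\,n_1-n\,r_1$.
\end{defn}

This is the Hilbert--Mumford weight of the flag $V_\xi\supset
V_1\supset0$.

\begin{lem}\label{bound}
We have $0<m_Y<n$.
\end{lem}
\begin{pf}
The first inequality says that $V_1$ is destabilizing. As $V_1$ has
positive degree, it is not contained in $\O$, so the map $V_1\to F$ is
non-zero. Hence $n_1/r_1\leq n/k$. If equality held, this map would be
surjective, by stability of $F$. Since $r_1\leq k$, it would be an
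isomorphism, and (\ref{ext}) would split. So the inequality is strict,
and
$$m_Y<r_1\,n\,\Big(\frac rk-1\Big)=\frac{r_1\,n}{k}\leq n\,.$$
\end{pf}

\begin{prop}\label{weight}
Suppose that the affine cone over $Y$ is a Poisson subvariety of
$\Spec S$. On this cone, we have
$$H_{z_Y^\ast\omega}=\kappa\,m_Y\,\eu\,.$$
\end{prop}
\begin{pf}
Let $[\xi]$ be a general point of $Y$, and $V=V_\xi$. Choose a
splitting (\ref{split}), and let $p\in\End V$ be the projector onto
$V_1$. By Riemann--Roch,
$$\tr(\ad p)=\dim\Hom(V',V_1)-\dim\Hom(V_1,V')
=(r-r_1)n_1-r_1(n-n_1)=m_Y\,.$$
On a Poisson subvariety, the Hamiltonian vector of a covector can be
computed using any extension of it to the ambient space. So by
Lemma~\ref{modular}, it suffices to prove that $\alpha_p$ restricts to
$z_Y^\ast\omega$ on $T_{[\xi]}Y$.

Represent a tangent vector by $v\in\Ext^1(F,\O)$. The corresponding
first order deformation of $V$ has class $svq\in\Ext^1(V,V)$. By
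cyclicity of the trace,
$$\alpha_p(v)=v\circ qps=\tr(p\circ svq)\in H^1(\O)\,.$$
If $v$ is tangent to $Y$, then $V_1$ deforms along with $V$. So $svq$
is represented by a \v Cech cocycle $(u_{ij})$ of endomorphisms
preserving $V_1$, whose restriction to $V_1$ represents the deformation
of $V_1$. For such endomorphisms,
$\tr(p\,u_{ij})=\tr(u_{ij}|_{V_1})$. The latter cocycle represents the
deformation of $\det V_1$, which is the derivative of $z_Y$ along $v$.
\end{pf}

For $k=1$, and $Y$ the union of the $j$-secant $(j-1)$-planes of the
elliptic normal curve, where $2j<n$, the weight is $n-2j$. In this case
the formula can also be read off from the description of Sklyanin
algebras by difference operators in \cite{OF}.

\subsubsection{Pulling back the weight formula}

Let $T$ be a finitely generated graded Poisson domain, generated in
degree~1, whose bracket preserves degrees. Let $\psi:S^{(d)}\to T$ be a
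Poisson homomorphism of slope $e$. Its kernel is $I\cap S^{(d)}$, where
$I\subset S$ is the homogeneous prime ideal of a non-empty subvariety
$Y\subset P$. We get a dominant rational map $\Proj T\dashrightarrow
Y$, and we call $Y$ the {\bf support} of $\psi$.

The ideal $I$ is a Poisson ideal. To see this, let $a\in I$ and $b\in
S$ be homogeneous, and let $x\in S_1\setminus I$. If $i,j\geq0$ are
such that $ax^i$ and $bx^j$ lie in $S^{(d)}$, then $\{ax^i,bx^j\}\in
I$. The case $b=x$ gives $\{a,x\}\in I$, and then the general case
gives $\{a,b\}\in I$.

\begin{cor}\label{pull}
Suppose that $\psi(g)=0$, so that $Y\subset D$. Let $f:\Proj
T\dashrightarrow E$ be the composition of $\Proj T\dashrightarrow Y$
with $z_Y$. Then, for all $x\in S_d$,
$$H_{f^\ast\omega}\big(\psi(x)\big)=\kappa\,m_Y\,d\,\psi(x)\,.$$
\end{cor}
\begin{pf}
Write $z_Y^\ast\omega=\sum a_i\,db_i$, with $a_i,b_i\in\cc(Y)$.
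Proposition~\ref{weight} says that $\sum
a_i\{b_i,x\}=\kappa\,m_Y\,d\,x$. This is an identity in the field of
fractions of $S^{(d)}/\ker\psi$, which $\psi$ embeds, as a Poisson
field, into the field of fractions of $T$.
\end{pf}

\subsection{The unstable divisor}

\begin{lem}\label{divisor}
The polynomial $g$ is irreducible, and $m_D=1$. Every rational map
$D\dashrightarrow E$ is the composition of $z_D$ with a morphism $E\to
E$.
\end{lem}
\begin{pf}
All terms of (\ref{codim}) are positive integers. So a stratum of
codimension one has two factors, and satisfies
$r_2n_1-r_1n_2=rn_1-nr_1=1$. This equation has exactly one solution
with $0<r_1<r$. Hence a single stratum $D^\circ$ is dense in $D$, and
its weight is~1.

Along $D^\circ$ we have $V_\xi\cong V_1\oplus V_2$. Both summands have
coprime rank and degree, so they are stable. Thus the isomorphism
class of $V_\xi$ is determined by $\det V_1$. A non-empty fibre of
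$\det V_1:D^\circ\to E$ is therefore the set of all $[\xi]$ such that
$V_\xi$ is isomorphic to a fixed bundle $V$. This is the image of an
open subset of the space of lines in $H^0(V)$, under a morphism whose
fibres are the orbits of $(\Aut V)/\cc^\ast$. This group acts freely,
as $\Hom(F,V)=0$. It is non-abelian of dimension~2, as
$\dim\Hom(V_2,V_1)=1$. So the non-empty fibres of $D^\circ\to E$ are
irreducible, unirational, and of dimension $n-3$.

Every component of $D$ has dimension $n-2$. So it dominates $E$, and
contains the general fibre. Hence there is only one component. A
rational map from a unirational variety to $E$ is constant, so every
rational map $D\dashrightarrow E$ factors through $z_D$.

It remains to show that $g$ has no multiple factor. At a point of
$D^\circ$, the kernel of $\Pi$ is the non-abelian Lie algebra of
dimension~2. By the splitting theorem for Poisson manifolds, $\Pi$ is
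analytically locally the product of a symplectic structure and a
bivector $h\,\partial_1\wedge\partial_2$ in two variables, where $h$
vanishes at the origin and $dh$ does not. So $\Pi^\ell$, and hence
$g$, vanishes to first order along $D$.
\end{pf}

\begin{cor}\label{integral}
For every rational map $f:D\dashrightarrow E$, there is $u\in\cc$,
with $u=0$ or $|u|\geq1$, such that $H_{f^\ast\omega}=u\,\kappa\,\eu$
on $\Spec S/(g)$.
\end{cor}
\begin{pf}
Write $f=f'\circ z_D$. Then ${f'}^\ast\omega=u\,\omega$, where
$|u|^2=\deg f'$ is a non-negative integer. As $g$ is a Casimir,
Proposition~\ref{weight} applies to $Y=D$.
\end{pf}

\paragraph{Proof of Proposition~\ref{irred}.}
Irreducibility is part of Lemma~\ref{divisor}. The image in $S/(g)$ of
a Casimir of degree $n$ is annihilated by
$H_{z_D^\ast\omega}=\kappa\,\eu$. So this image is zero. \qed

\subsection{Case: maps to \texorpdfstring{$S/(g)$}{S/(g)}}

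\paragraph{Proof of Proposition~\ref{slope}.}
As $S/(g)$ is a domain, Corollary~\ref{pull} applies. It provides a
subvariety $Y\subset D$ and a rational map $f:D\dashrightarrow E$. Let
$u$ be the number associated to $f$ by Corollary~\ref{integral}.
Choose $x\in S_d$ with $\psi(x)\neq0$. As $\psi(x)$ has degree $de$,
the two corollaries give
$$u\,\kappa\,de\,\psi(x)=H_{f^\ast\omega}\big(\psi(x)\big)
=\kappa\,m_Y\,d\,\psi(x)\,.$$
So $ue=m_Y$. By Lemma~\ref{bound}, we have $u\neq0$, and
$$e=\frac{m_Y}{|u|}\leq m_Y<n\,,$$
as required. \qed

\subsection{Case: maps to \texorpdfstring{$R$}{R}}

The ring $R$ is a domain, by Eisenstein's criterion. The singular
locus of the hypersurface $\Spec R$ is given by $t=g=0$ and $dg=0$. As
$g$ is irreducible, it has codimension at least~2. So $R$ is normal,
and $\Proj R$ is smooth at the general point of the divisor $t=0$,
which is $D$.

\begin{lem}\label{nilp}
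For every rational map $f:\Proj R\dashrightarrow E$, the vector field
$\delta=H_{f^\ast\omega}$ is a locally nilpotent derivation of $R$.
\end{lem}
\begin{pf}
A rational map from a smooth variety to an elliptic curve is a
morphism. So $\delta$ is regular on the smooth locus of $\Spec R$, and
by normality it is a derivation of $R$. It preserves degrees, and
$\delta(t)=0$. The derivation it induces on $R/(t)=S/(g)$ is the
Hamiltonian vector field of $(f|_D)^\ast\omega$. By
Corollary~\ref{integral}, there are therefore constants $u$ and $b_i$
such that
$$\delta(x_i)=u\,\kappa\,x_i+b_i\,t\,.$$
Hence
$$0=\delta(t^n)=\delta(g)
=n\,u\,\kappa\,g+t\sum_ib_i\frac{\partial g}{\partial x_i}\,.$$
The elements $1,t,\ldots,t^{n-1}$ form a basis of $R$ over $S$, so
$u=0$. Thus $\delta^2$ annihilates the generators of $R$.
\end{pf}

\paragraph{Proof of Proposition~\ref{inj}.}
If $\psi(g)=0$, then by Corollary~\ref{pull} some $H_{f^\ast\omega}$
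has an eigenvector in $R$ with non-zero eigenvalue. This contradicts
Lemma~\ref{nilp}. So the cone over the support $Y$ of $\psi$ contains
a point where $g\neq0$. The rank of $\pi$ at this point is $n-1$. Being
a Poisson subvariety, the cone contains the symplectic leaf through
this point, which has dimension $n-1$ and lies in a non-zero level set
of $g$. It also contains all scalar multiples of the leaf, so it has
dimension $n$. Thus $Y=P$, and $\psi$ is injective. \qed

\section{Quantization}\label{quantsec}

\subsection{The central element}

Odesskii and Feigin \cite{OF} describe the centre of the general
elliptic algebra. We need only the part of degree $n$, for which we
give a proof.

We use two consequences of Kontsevich's formality theorem
\cite{Kon}. The formality morphism is equivariant for the general
linear group, so it restricts to a quasi-isomorphism on the invariants
of the reductive group $G\times\cc^\ast$. Hence every $G$-equivariant
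flat graded deformation of $S$ over $\cc[[\hbar]]$, with semi-classical
limit $\pi$, is isomorphic to the star product defined by
$\hbar\pi_\hbar$, for a $G$-invariant quadratic Poisson bivector
$\pi_\hbar=\pi+O(\hbar)$. Moreover, the tangent map of the formality
morphism (\cite{Kon}, Section~8) sends a homogeneous Casimir of
$\pi_\hbar$ to a central element of the same degree, which agrees with
it modulo~$\hbar$.

\begin{lem}\label{central}
The Casimir $g\in S_n$ lifts to a central element of $\A_n$. The
central elements of degree $n$ in $A_K$ form a one-dimensional space.
\end{lem}
\begin{pf}
Lemma~\ref{casimir}, applied to $\pi_\hbar$, gives a Casimir of degree
$n$ which reduces to $g$. This proves the first claim. The central
elements form a saturated submodule of $\A_n$, whose reduction modulo
$\hbar$ consists of Casimirs. By Proposition~\ref{irred}, this
submodule has rank one. Being central is a linear condition, so the
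dimension in question does not change under the field extension
$K\subset\cc((\hbar))$.
\end{pf}

This proves the first assertion of Theorem~\ref{main}. We fix a lift,
and denote it again by $g$.

\subsection{Specialization}

Let $\kk$ be the field of complex Puiseux series in $\hbar$, and let
$\tau\notin\Sigma$. The fields $\cc$ and $\kk$ are algebraically
closed, have the cardinality of the continuum, and contain the
countable field $K$, via the two embeddings of Section~\ref{algsec}.
So they are isomorphic over $K$. It therefore suffices to prove the
non-commutative part of Theorem~\ref{main} for the $\kk$-algebra
$$A=A_K\otimes_K\kk=\A\otimes_{\cc[[\hbar]]}\kk\,.$$
The normalization of $g$ does not matter, as it can be changed by
scaling the generators. Let
$$\widetilde A=A[t]/(t^n-g)\,,$$
where $t$ is central of degree~1.

\begin{prop}\label{quantum}
The algebras $A$, $A/(g)$ and $\widetilde A$ are domains. Moreover,
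\begin{items}
\item if $\psi:A^{(d)}\to A/(g)$ has slope $e$, and $\psi(g)=0$, then
$e<n$,
\item every homomorphism $\psi:A^{(d)}\to\widetilde A$ of some slope
$e$ is injective.
\end{items}
\end{prop}
\begin{pf}
Let $\mathfrak o\subset\kk$ be the valuation ring. Its residue field is
$\cc$. The graded pieces of $\A$, $\A/(g)$ and $\A[t]/(t^n-g)$ are free
over $\cc[[\hbar]]$; for $\A/(g)$, this holds because multiplication by
$g$ is injective on $S$. Tensoring with $\mathfrak o$, we obtain
lattices in our three algebras, whose reductions are the domains $S$,
$S/(g)$ and $R$. Every non-zero element has a scalar multiple which
lies in the lattice and has non-zero reduction. So the three algebras
are domains.

Let $\psi$ be as in (i) or (ii). For $\lambda\in\kk^\ast$, we may
multiply $\psi$ by $\lambda^j$ on $A_{jd}$, without changing its slope
or its kernel. Choose $\lambda$ so that $\psi(\A_d)$ lies in the
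lattice and has non-zero reduction. As $\A^{(d)}$ is generated by
$\A_d$, the map $\psi$ now respects the lattices in all degrees. It
commutes with the operation $\hbar^{-1}[\,\cdot\,,\cdot\,]$, which
preserves the lattices and reduces to the Poisson bracket. So the
reduction $\overline\psi$ is a Poisson homomorphism of slope $e$,
defined on $S^{(d)}$.

In Case (i), we have $\overline\psi(g)=0$, and Proposition~\ref{slope}
applies. In Case (ii), the map $\overline\psi$ is injective by
Proposition~\ref{inj}, and therefore so is $\psi$.
\end{pf}

\subsection{Proof of the main theorem}

We write out the proof for $A$. For the Poisson version, replace
$\kk$, $A$, $\widetilde A$ by $\cc$, $S$, $R$, take all homomorphisms
to be Poisson, and use Propositions~\ref{irred}, \ref{slope}
and~\ref{inj} in place of Proposition~\ref{quantum}.

We have $\Lambda=\widetilde A/(t-1)$. As $t$ is not a zero divisor,
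$\widetilde A_N$ maps injectively to $\Lambda$. Call its image
$\Lambda_{\leq N}$. These subspaces filter $\Lambda$, and the
associated graded algebra is $\widetilde A/(t)=A/(g)$. So $\Lambda$ is
a domain, and $\Lambda^{(d)}$ is infinite-dimensional. Let
$W\subset\Lambda^{(d)}$ be the image of $A_d$. It generates
$\Lambda^{(d)}$.

Let $\phi$ be an endomorphism of $\Lambda^{(d)}$, and let $N\geq1$ be
such that $\phi(W)\subset\Lambda_{\leq N}$. For $a\in A_{jd}$, with
image $\overline a$ in $\Lambda$, we have $\phi(\overline
a)\in\Lambda_{\leq jN}$. Let $\phi_N(a)$ be its unique preimage in
$\widetilde A_{jN}$. This defines a homomorphism
\begin{equation}\label{homog}
\phi_N:A^{(d)}\longrightarrow\widetilde A\,,\qquad\text{with}\quad
\phi_N(g)=t^{nN/d}\,.
\end{equation}
It has slope $N/d$, and it determines $\phi$.

\subsubsection{Injectivity}

The group $\mu_n$ acts on $\Lambda^{(d)}$ by scaling the $x_i$. Every
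eigenvector is the image of a homogeneous element of $A^{(d)}$, since
degrees which are congruent modulo $n$ can be made equal by multiplying
with powers of $g$. By Proposition~\ref{quantum}~(ii), the map $\phi_N$
is injective. So $J=\ker\phi$ contains no non-zero eigenvector. Hence
the invariant ideal $\bigcap_{\zeta\in\mu_n}\zeta(J)$ is zero. It
contains the product of the ideals $\zeta(J)$, and $\Lambda^{(d)}$ is a
domain. Thus $J=0$.

\subsubsection{Surjectivity}

Now let $N$ be the smallest integer such that
$\phi(W)\subset\Lambda_{\leq N}$. It is positive, because $\phi$ is
injective. By minimality, $\phi_N(A_d)$ is not contained in
$t\widetilde A$. So the reduction of $\phi_N$ modulo $t$ is a
homomorphism $A^{(d)}\to A/(g)$ of slope $N/d$. It annihilates $g$, by
(\ref{homog}). Proposition~\ref{quantum}~(i) gives $N<nd$. We have
shown that
\begin{equation}\label{uniform}
\phi(W)\subset\Lambda_{\leq nd}\,,\qquad
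\text{for every endomorphism $\phi$ of $\Lambda^{(d)}$}\,.
\end{equation}

Apply (\ref{uniform}) to the powers of $\phi$. It shows that
$W'=\sum_{i\geq0}\phi^i(W)$ is finite-dimensional. As $\phi$ maps $W'$
injectively to itself, we have $\phi(W')=W'\supset W$. So $\phi$ is
surjective. This proves Theorem~\ref{main}~(i).

\subsubsection{Finiteness}

Let $Z$ be the set of linear maps $A_d\to\widetilde A_{nd}$ which
extend to a homomorphism $\psi:A^{(d)}\to\widetilde A$, such that
$$\psi(g)=\gamma(\psi)\,t^{n^2}\,,$$
for a scalar $\gamma(\psi)$. These conditions are homogeneous
polynomial equations, so $Z$ is a closed cone in
$\Hom(A_d,\widetilde A_{nd})$. The function $\gamma$ is the restriction
to $Z$ of a homogeneous polynomial of degree $n/d$. By
Proposition~\ref{quantum}~(ii), it vanishes only at the origin. A
projective variety which misses a hypersurface is finite, so $Z$
consists of finitely many lines. Hence the equation $\gamma=1$ has
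finitely many solutions in $Z$.

By (\ref{homog}) and (\ref{uniform}), the assignment
$\phi\mapsto\phi_{nd}$ maps the endomorphisms of $\Lambda^{(d)}$
injectively to these solutions. This proves Theorem~\ref{main}~(ii).

\subsubsection{Endomorphisms of \texorpdfstring{$A$}{A}}

The only homomorphism $\chi:A\to\kk$ is the augmentation. For
otherwise, $x_i\mapsto\chi(x_i)\,t$ would define a homomorphism
$A\to\widetilde A$ of slope~1, with image $\kk[t]$, contradicting
Proposition~\ref{quantum}~(ii).

Let $\phi$ be an endomorphism of $A$ other than the augmentation. Write
$\deg a$ for the largest degree of a non-zero homogeneous component of
$a$, and let $e$ be the maximum of the $\deg\phi(x_i)$. By what we just
proved, $e\geq1$. For $a\in A_j$, let $\psi(a)$ be the component of
$\phi(a)$ in degree $je$. Then $\psi:A\to A\subset\widetilde A$ is a
homomorphism of slope $e$, so it is injective. It follows that
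$$\phi(a)\neq0\quad\text{and}\quad\deg\phi(a)=e\,\deg a\,,\qquad
\text{for all $a\neq0$}\,.$$
Thus $\phi$ is injective, and it can be surjective only if $e=1$. The
constant terms of the $\phi(x_i)$ define a homomorphism $A\to\kk$, so
they vanish. Hence if $e=1$, then $\phi$ is graded. This proves (iii),
and completes the proof of Theorem~\ref{main}. \qed

\subsection{Cancellation}

\begin{cor}\label{cancel}
For $\tau\notin\Sigma$, the algebra $A=Q_{n,k}(E,\tau)$ has no
non-zero locally nilpotent derivation. If $B$ is a $\cc$-algebra such
that $A[y]\cong B[y]$, where $y$ is a central variable, then $A\cong
B$.
\end{cor}
\begin{pf}
Let $\delta$ be a locally nilpotent derivation. The automorphisms
$\exp(\lambda\delta)$, for $\lambda\in\cc$, are graded, so $\delta$
preserves degrees. It preserves the centre, and hence acts nilpotently
on the line $\cc g$. So $\delta(g)=0$. It follows that $g\delta$ is
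also a locally nilpotent derivation, and so it also preserves degrees.
But it raises degrees by $n$. Hence $g\delta=0$, and $\delta=0$, as $A$
is a domain.

Bell and Zhang \cite{BZ} prove that, in characteristic zero, a finitely
generated domain of finite Gelfand--Kirillov dimension without non-zero
locally nilpotent derivations has the cancellation property. This
gives the second claim.
\end{pf}

\end{document}
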